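\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}

\begin{document}

\title{Semilocal Poincar\'e inequalities without curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Bj\"orn and Bj\"orn showed that on a proper connected metric space with a
locally doubling measure, a local $(q,p)$-Poincar\'e inequality extends to
a semilocal one. We give a short self-contained proof, in which their
construction of connecting curves is replaced by an equivalence relation
with open classes. The doubling condition is used only at the very end, to
renormalize an integral. An example shows that it cannot be omitted.

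\bigskip
\noindent
\emph{Key words and phrases}:
connected space, local doubling, metric measure space, proper space,
semilocal Poincar\'e inequality, upper gradient.
}

\section{Introduction}

Much of analysis on metric spaces rests on a doubling condition and a
Poincar\'e inequality. Often these can be checked only near each point,
with constants varying from point to point, whereas one wants to use them
on large bounded sets. This note is about the passage from the first
situation to the second.

Our standing assumptions are that $1\le p,q<\infty$, that $(X,d)$ is a
metric space, and that $\mu$ is a complete Borel measure on $X$ which is
positive and finite on balls. Every ball $B=B(x,r)$ is open and has a
specified centre and radius $r_B=r$. We write $\la B=B(x,\la r)$ and
$u_B=\fint_B u\,d\mu=\mu(B)^{-1}\int_B u\,d\mu$. The following
terminology is that of Bj\"orn--Bj\"orn~\cite{BB}.

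\begin{deff}
Let $B_0$ be a ball. We call $\mu$ \emph{doubling within $B_0$} if the
ratio $\mu(2B)/\mu(B)$ is bounded over all balls $B\subset B_0$.
The \emph{$(q,p)$-Poincar\'e inequality holds within $B_0$} if, for some
$C>0$ and $\la\ge1$,
\begin{equation}\label{eq-PI}
  \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
  \le Cr_B\biggl(\fint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B\subset B_0$ is a ball, $u$ is integrable on $\la B$ and $g$ is
an upper gradient of $u$.

Either property is \emph{local} if it holds within some ball centred at
each point of $X$, and \emph{semilocal} if it holds within every ball.
In both cases the constants may depend on $B_0$.
\end{deff}

Recall that $X$ is \emph{proper} if its closed bounded subsets are compact.
Our aim is a simple proof of the following result. It is Theorem~4.4
in~\cite{BB}, and the case $q=1$ is Theorem~1.3 therein.

\begin{thm}\label{thm-main}
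\textup{(Bj\"orn--Bj\"orn~\cite{BB})}
Let $X$ be proper and connected, and let $\mu$ be locally doubling.
Then a local $(q,p)$-Poincar\'e inequality on $X$ implies a semilocal one.
\end{thm}

The proof in \cite{BB} first establishes that $X$ is semilocally
quasiconvex. For this, curves are produced from Semmes's
$\varepsilon$-chains by a telescoping estimate and a diagonal argument.
Balls of equal radii are then placed along these curves, their overlaps are
estimated by semilocal doubling, and a gluing lemma is iterated.
Related small-to-large results are due to
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} and
Elenius--Kinnunen~\cite[Lemma~2.4]{EK}. These have quantitative
conclusions, but they assume uniform local constants and a space which is
already quasiconvex or geodesic.

Theorem~\ref{thm-main} does not ask for quantitative constants, and it turns
out that none of this geometry is needed. We attach one Poincar\'e ball to
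each point, and call two points equivalent if the difference of the
corresponding mean values is controlled by the gradient. The equivalence
classes are open, so there is only one. This argument makes no use of
doubling and leads to the following statement, from which
Theorem~\ref{thm-main} follows in a few lines.

\begin{thm}\label{thm-nodoubling}
Let $X$ be proper and connected, with a local $(q,p)$-Poincar\'e
inequality. Then for every ball $B_0$ there are $C>0$ and $\la\ge1$ such
that
\begin{equation}\label{eq-PI-B}
  \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
  \le Cr_B\biggl(\frac{1}{\mu(B)}\int_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $B\subset B_0$ is a ball, $u$ is integrable on $\la B$ and $g$ is
an upper gradient of $u$.
\end{thm}

The individual ingredients are familiar. Comparing mean values on
overlapping sets is the basic step in all chaining arguments, see e.g.\
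Haj\l asz--Koskela~\cite{HK} and \cite[Lemma~4.11]{BB}. Our use of
connectedness is the textbook argument showing that any two members of an
open cover of a connected space are linked by a finite chain. The
compactness arguments for small balls and for the measure are essentially
those in \cite[Proposition~3.8 and Lemma~4.7]{BB}. The simplification lies
in Lemma~\ref{lem-key}, which replaces the curves, the overlap estimates
and the iteration. No result from the literature is used in the proofs.

Section~\ref{sect-prelim} contains two elementary observations, and both
theorems are proved in Section~\ref{sect-PI}. In
Section~\ref{sect-example}, which is not needed for the proofs, we show
that Theorem~\ref{thm-main} is false without doubling.

\section{Upper gradients and balls}
\label{sect-prelim}

Following Heinonen--Koskela~\cite{HeKo}, we call a Borel function
$g\ge0$ an \emph{upper gradient} of $u$ in a set $V\subset X$ if
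\[
  |u(\gamma(0))-u(\gamma(l))|\le\int_\gamma g\,ds
\]
for every nonconstant rectifiable curve $\gamma:[0,l]\to V$. The left-hand
side is read as $\infty$ if one of the two values is infinite. All that we
need in Section~\ref{sect-PI} is that this property passes to subsets of
$V$. In particular, it does not matter whether $u$ and $g$ in \eqref{eq-PI}
are taken on $\la B$ or on all of $X$.

If $u$ is integrable on a ball $B$ and $c$ is a real number, then
$\mu(B)^{1/q}|u_B-c|\le\|u-c\|_{L^q(B)}$ by H\"older's inequality. Hence
\begin{equation}\label{eq-const}
  \|u-u_B\|_{L^q(B)}\le 2\|u-c\|_{L^q(B)}.
\end{equation}

\begin{lem}\label{lem-balls}
Let $X$ be proper and $B_0=B(x_0,r_0)$. Then for all $\de>0$ and $\la\ge1$,
\[
  m(\de):=\inf_{x\in B_0}\mu(B(x,\de))>0
  \quad\text{and}\quad
  M(\la):=\sup_{B\subset B_0}\mu(\la B)<\infty.
\]
\end{lem}

\begin{proof}
Cover $\overline{B}_0$ by finitely many balls of radius $\de/2$. Every
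$B(x,\de)$ with $x\in B_0$ contains one of them, so $m(\de)>0$.

If $B_0=X$, then $M(\la)\le\mu(B_0)$. Otherwise fix $z\notin B_0$. A ball
$B\subset B_0$ does not contain $z$, so $r_B\le R:=r_0+d(x_0,z)$ and
$\la B\subset B(x_0,r_0+\la R)$.
\end{proof}

\section{From local to semilocal Poincar\'e inequalities}
\label{sect-PI}

The next lemma is the heart of the proof, and the only place where
connectedness is used.

\begin{lem}\label{lem-key}
Let $X$ be connected, with a local $(q,p)$-Poincar\'e inequality, and let
$K\subset X$ be compact. Then there are balls $U$ and $V\supset U\cup K$
and a constant $A$ such that
\[
  \|u-u_U\|_{L^q(K)}\le A\|g\|_{L^p(V)}
\]
for all $u$ integrable on $V$ and all upper gradients $g$ of $u$ in $V$.
\end{lem}

\begin{proof}
Call a nonnegative quantity depending on $u$ \emph{controlled} if, for some
fixed ball $V$ and constant $A$, it is defined and at most
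$A\|g\|_{L^p(V)}$ whenever $u$ is integrable on $V$ and $g$ is an upper
gradient of $u$ in $V$. We may always enlarge $V$. So anything bounded by a
finite linear combination of controlled quantities is controlled.

For each $x\in X$, fix a ball $U_x$ centred at $x$ within which the
Poincar\'e inequality holds, and write $a_x=u_{U_x}$. By \eqref{eq-PI} with
$B=U_x$, the quantity $\|u-a_x\|_{L^q(U_x)}$ is controlled.

Let $x\sim y$ mean that $|a_x-a_y|$ is controlled. By the triangle
inequality, this is an equivalence relation on $X$. If $y\in U_x$, then
$U_x\cap U_y$ is open and nonempty, and so has positive measure. Since
\[
  \mu(U_x\cap U_y)^{1/q}|a_x-a_y|
  \le\|u-a_x\|_{L^q(U_x)}+\|u-a_y\|_{L^q(U_y)},
\]
we get $x\sim y$. Thus the equivalence classes are open. As $X$ is
connected, all points are equivalent.

Now fix $z\in X$ and a finite set $F$ with
$K\subset\bigcup_{x\in F}U_x$. Then
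\[
  \|u-a_z\|_{L^q(K)}
  \le\sum_{x\in F}\bigl(\|u-a_x\|_{L^q(U_x)}
       +\mu(U_x)^{1/q}|a_x-a_z|\bigr),
\]
and every term on the right is controlled. The lemma follows with $U=U_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nodoubling}]
Cover the compact set $K=\overline{B}_0$ by finitely many balls $B_j$ such
that the Poincar\'e inequality holds within $2B_j$, with constants $C_j$
and $\la_j$. Put $\de=\min_j r_{B_j}$, and let $U$, $V$ and $A$ be given by
Lemma~\ref{lem-key}. Choose $\la\ge\max_j\la_j$ so large that
$V\subset B(x,\la\de)$ for all $x\in B_0$. Let $B\subset B_0$ be a ball, and
let $u$ and $g$ be as in the statement.

If $r_B\le\de$, then $B\subset2B_j$ for some $j$. So \eqref{eq-PI} holds
with $C_j$ and $\la_j$. Since $B\subset\la_jB\subset\la B$, this gives
\eqref{eq-PI-B} with $C=\max_jC_j$.

If $r_B>\de$, then $V\subset\la B$ and $m(\de)\le\mu(B)\le\mu(B_0)$. By
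\eqref{eq-const} with $c=u_U$ and Lemma~\ref{lem-key},
\begin{align*}
  \biggl(\fint_B|u-u_B|^q\,d\mu\biggr)^{1/q}
  &\le\frac{2A}{m(\de)^{1/q}}\|g\|_{L^p(\la B)}\\
  &\le\frac{2A\mu(B_0)^{1/p}}{\de\,m(\de)^{1/q}}\,
     r_B\biggl(\frac1{\mu(B)}\int_{\la B}g^p\,d\mu\biggr)^{1/p}.
\end{align*}
The larger of the two constants works for all $B\subset B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $B_0$ and take $\la$ from Theorem~\ref{thm-nodoubling}. To pass from
\eqref{eq-PI-B} to \eqref{eq-PI}, it suffices to bound
$\mu(\la B)/\mu(B)$ for balls $B\subset B_0$. Covering $\overline{B}_0$ as
above, now using local doubling, we find $\rho,D>0$ such that
$\mu(B(x,2r))\le D\mu(B(x,r))$ for all $x\in B_0$ and $r\le\rho$. Fix an
integer $k$ with $2^k\ge\la$. If $r_B\le2^{-k}\rho$, then the ratio is at
most $D^k$. Otherwise it is at most $M(\la)/m(2^{-k}\rho)$, which is finite
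by Lemma~\ref{lem-balls}.
\end{proof}

\section{The role of doubling}
\label{sect-example}

By Examples~4.5 and~4.6 in \cite{BB}, both connectedness and properness are
needed in Theorem~\ref{thm-main}. Since doubling entered only in the last
step above, one may wonder whether it is needed as well. It is, because
without it \eqref{eq-PI} can be destroyed by increasing $\la$.
Nondoubling measures supporting Poincar\'e inequalities are well known, see
e.g.\ Alvarado--Haj\l asz~\cite{AH}, and the one-dimensional estimate below
is standard. We place such a measure on a bent arc.

\begin{example}
Let $q=1$ and equip $X=\{e^{it}:0\le t\le3\pi/2\}$ with the Euclidean
metric of the plane. This space is compact and connected. Identify points
with their parameters $t$, and let $d\mu=w\,dt$, where
\[
  w(t)=\begin{cases}
     t^{-2}e^{-1/t}, & 0<t\le\frac12,\\
     4e^{-2}, & t>\frac12.
  \end{cases}
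\]
Note that $w$ is nondecreasing and that $\mu([0,s))=e^{-1/s}$ for
$0<s\le\frac12$.

A ball $B$ of radius $r\le\sqrt2$ is a parameter interval of length at most
$\pi r$. Fubini's theorem and the monotonicity of $w$ give
\begin{align*}
  \int_B|u-u_B|\,d\mu
  &\le\frac2{\mu(B)}\iint_{s,t\in B,\ s<t}\int_s^t g(\tau)\,d\tau
      \,d\mu(s)\,d\mu(t)\\
  &\le2\int_B g(\tau)\,\mu(\{s\in B:s<\tau\})\,d\tau
   \le2\pi r\int_B g\,d\mu.
\end{align*}
Balls of larger radius have diameter at least $\sqrt2$. Hence, by H\"older's
inequality, the $(1,p)$-Poincar\'e inequality holds within every ball of
radius $\frac12$, with $C=2\pi$ and $\la=1$.

Suppose that it also holds within the ball $X$, with constants $C$ and
$\la$. The ball with centre $t=0$ and radius $\frac32$ consists of two
separated arcs. A Lipschitz function equal to $0$ on one of them and $1$ on
the other shows that $\la>1$.

Next, for $0<s\le1/(2\la)$, consider the ball $B=[0,s)$ with centre $t=0$
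and radius $2\sin(s/2)\le s$. By the concavity of the sine,
$\la B\supset[0,\la s)$. The function $u(t)=\min\{e^{1/s-1/t},1\}$, with
$u(0)=0$, has $g=s^{-2}\chi_{[0,s]}$ as an upper gradient. Its values are
uniformly distributed in $[0,1]$ with respect to the normalized measure on
$B$. Thus \eqref{eq-PI} yields
\[
  \frac14=\fint_B|u-u_B|\,d\mu
  \le\frac Cs\biggl(\frac{\mu(B)}{\mu(\la B)}\biggr)^{1/p}
  \le\frac Cs\exp\biggl(-\frac{\la-1}{\la ps}\biggr),
\]
which is false for small $s$. So $X$ supports no semilocal
$(1,p)$-Poincar\'e inequality, and $1/\mu(B)$ cannot be replaced by
$1/\mu(\la B)$ in Theorem~\ref{thm-nodoubling}.
\end{example}

\end{document}
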